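\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\ind{\operatorname{ind}}
\newcommand\inpr[2]{\langle{#1,#2}\rangle}
\newcommand{\hf}{\hat{f}}
\newcommand{\pv}{\mathrm{p.v.}}

\title{A short proof of the winding number formula for the Witten index of a Toeplitz operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Izumi's principal value formula for the Witten index of a Toeplitz operator.
It rests on a resolvent identity, and uses neither the Helton--Howe formula nor the Krein algebra.
\end{abstract}

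\section{Introduction}
If $f\in C^1(\T)$ vanishes nowhere, the Toeplitz operator $T_f$ is Fredholm, and its index is the negative of
the winding number $\frac{1}{2\pi i}\int_\T f'/f\,dt$ (see \cite[Theorem 4.4.3]{A2002}).
When $f$ has zeros, the Fredholm index is no longer defined, but the Witten index may be.
For an almost normal operator $T$, that is, a bounded operator with $[T^*,T]$ in the trace class, this is the number
$$\ind_W T=\lim_{s\to+\infty}\Tr(e^{-sT^*T}-e^{-sTT^*}),$$
provided that the limit exists (see \cite{GS1988}, and \cite{MSTTW2023} for its role in quantum walks).
Izumi \cite[Theorem 3.2]{I2026} proved that
\begin{equation}\label{main}
\ind_W T_f=\frac{-1}{2\pi i}\:\pv\int_\T\frac{f'(t)}{f(t)}dt
\end{equation}
for absolutely continuous symbols in the Sobolev space $W_2^{1/2}(\T)$ with finitely many zeros, each of power type.
The purpose of this note is to give a simpler proof of his theorem (see Theorem \ref{Witten} for the hypotheses).

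Izumi's starting point, which we keep, is that $e^{-sT_f^*T_f}-e^{-sT_fT_f^*}$ is a commutator $[B,T_f]$,
where $B$ is a power series in $T_f$ and $T_f^*$.
He computes its trace with the Helton--Howe formula for $\Tr([T_g,T_f])$ \cite{HH1973}.
This requires extending that formula from trigonometric polynomials to $W_2^{1/2}(\T)$, converting it into an integral
by Fej\'er summation, and showing that $W_2^{1/2}(\T)\cap L^\infty(\T)$ is an algebra, so that each term of $B$ is a trace
class perturbation of a Toeplitz operator to which the formula applies.
More recently, Sugahara \cite{S2026} determined the Helton--Howe measure, and with it the traces of such commutators, for every almost normal
Toeplitz operator. His argument combines Poisson approximation of the symbol with the general theory of
Helton--Howe and Carey--Pincus.

We compute the trace directly, without approximating $f$ or modifying $B$.
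Let $N=-i\frac{d}{dt}$ on the Hardy space and let $R_n=n(n+N)^{-1}$. The resolvent identity takes the form
$$[T_f,R_n]=\frac{1}{2\pi i}\int_\T f'(t)\,v_{n,t}\otimes v_{n,t}^*\,dt,$$
with explicit vectors $v_{n,t}$ that are approximate eigenvectors of both $T_f$ and $T_f^*$.
Multiplying by $B$ and taking the trace produces the required integral as $n\to\infty$.
The Sobolev condition serves only to make $T_f$ almost normal, so we assume just the latter.

The devices involved are classical.
Computing the trace of a commutator by inserting a weight is the idea behind Melrose's trace-defect formula \cite{M1993}.
Subtracting two resolvents to improve their decay is the regularization of Pauli and Villars \cite{PV1949},
and $\inpr{Bv_{n,t}}{v_{n,t}}$ is, up to normalization, a covariant symbol in the sense of Berezin \cite{B1972}.
Our contribution is to combine them into a proof of (\ref{main}).

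In Section 2, we prove the trace formula for $e^{-sT_f^*T_f}-e^{-sT_fT_f^*}$.

In Section 3, we let $s\to+\infty$.
As in \cite[Lemma 3.1]{I2026}, we pair the points on the two sides of a zero, but a uniform Lipschitz bound
replaces the rescaling argument and the iterated limit used there.
We end with an example answering a question in \cite{I2026}.

\section{Preliminaries}
\subsection{Notation}
Let $\T=\R/2\pi\Z$ and $e_j(x)=e^{ijx}$.
The inner product of $L^2(\T,\frac{dx}{2\pi})$ is linear in the first variable, and $\hf(k)$ is the $k$-th Fourier coefficient of $f$.
The Hardy space $H^2$ has orthonormal basis $\{e_j\}_{j\geq0}$, and $P$ is the projection onto it.
For $f\in C(\T)$ and $u\in H^2$, we put $T_fu=P(fu)$ and $H_fu=(1-P)(fu)$.
Thus $T_f^*=T_{\overline f}$ and $\inpr{T_fe_k}{e_j}=\hf(j-k)$.
We write $S_1$ for the trace class, $\|\cdot\|_1$ for its norm, and $v\otimes v^*$ for the operator $u\mapsto\inpr{u}{v}v$.

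The space $W_1^1(\T)$ consists of the absolutely continuous functions, and $W_2^{1/2}(\T)$ of the functions
in $L^2(\T)$ with $\sum_k|k||\hf(k)|^2<\infty$.
If $f\in W_2^{1/2}(\T)$ is continuous, then $T_f$ is almost normal, because
$$[T_f^*,T_f]=H_{\overline f}^*H_{\overline f}-H_f^*H_f,\qquad
\sum_{j\geq0}\left(\|H_{\overline f}e_j\|^2+\|H_fe_j\|^2\right)=\sum_{k\in\Z}|k||\hf(k)|^2.$$

\subsection{A resolvent identity for Toeplitz operators}
For $n\geq1$ and $t\in\T$, we define a diagonal operator $R_n$ on $H^2$ and a vector $v_{n,t}\in H^2$ by
$$R_ne_j=\frac{n}{n+j}e_j,\qquad v_{n,t}=\sum_{j=0}^\infty\frac{\sqrt n}{n+j}e^{-ijt}e_j.$$
Comparison of $\sum_j n(n+j)^{-2}$ with an integral gives
\begin{equation}\label{norm}
1\leq\|v_{n,t}\|^2\leq1+\frac1n.
\end{equation}

\begin{lemma}\label{resolvent}
For $f\in W_1^1(\T)$, we have
$$[T_f,R_n]=\frac{1}{2\pi i}\int_\T f'(t)\,v_{n,t}\otimes v_{n,t}^*\,dt,$$
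where the integral converges in $S_1$.
\end{lemma}

\begin{proof}
The integral converges because $f'$ is integrable and $t\mapsto v_{n,t}\otimes v_{n,t}^*$ is continuous in the trace norm.
The two sides have the same matrix entries:
\begin{align*}
\inpr{[T_f,R_n]e_k}{e_j}&=\left(\frac{n}{n+k}-\frac{n}{n+j}\right)\hf(j-k)=\frac{n\,(j-k)\hf(j-k)}{(n+j)(n+k)}\\
&=\frac{1}{2\pi i}\int_\T f'(t)\frac{n\,e^{-i(j-k)t}}{(n+j)(n+k)}dt.\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{eigen}
For $a\in C(\T)$ and $t\in\T$, we have $\|T_av_{n,t}-a(t)v_{n,t}\|\to0$ as $n\to\infty$.
\end{lemma}

\begin{proof}
Put $c_j=\sqrt n/(n+j)$ for $j\geq0$, and $c_{-1}=0$.
The $j$-th Fourier coefficient of $(e_1-e^{it})v_{n,t}$ has modulus $|c_{j-1}-c_j|$, so
$$\|(e_1-e^{it})v_{n,t}\|\leq\sum_{j\geq0}|c_{j-1}-c_j|=\frac{2}{\sqrt n}.$$
Given $\varepsilon>0$, choose $C$ such that $|a(x)-a(t)|\leq\varepsilon+C|e^{ix}-e^{it}|$ for all $x$. Then
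$$\|T_av_{n,t}-a(t)v_{n,t}\|\leq\|(a-a(t))v_{n,t}\|\leq\sqrt2\,\varepsilon+\frac{2C}{\sqrt n}.\qedhere$$
\end{proof}

\subsection{The trace formula for $e^{-sT_f^*T_f}-e^{-sT_fT_f^*}$}
For $f\in W_2^{1/2}(\T)\cap W_1^1(\T)$, the following formula is due to Izumi \cite[Lemma 2.6]{I2026}.

\begin{theorem}\label{heat}
Let $f\in W_1^1(\T)$, and assume that $T=T_f$ is almost normal.
Then for every $s>0$, the operator $e^{-sT^*T}-e^{-sTT^*}$ belongs to $S_1$, and
\begin{equation}\label{trace}
\Tr(e^{-sT^*T}-e^{-sTT^*})=\frac{-1}{2\pi i}\int_\T(1-e^{-s|f(t)|^2})\frac{f'(t)}{f(t)}dt,
\end{equation}
where the integrand is taken to be $0$ at the zeros of $f$.
\end{theorem}

\begin{proof}
We set
$$B=\sum_{m=1}^\infty\frac{(-s)^m}{m!}(T^*T)^{m-1}T^*,\qquad
b=\sum_{m=1}^\infty\frac{(-s)^m}{m!}|f|^{2m-2}\overline f.$$
The right-hand side of (\ref{trace}) is $L=\frac{1}{2\pi i}\int_\T b(t)f'(t)dt$, and
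$$e^{-sT^*T}-e^{-sTT^*}=\sum_{m=1}^\infty\frac{(-s)^m}{m!}\left((T^*T)^m-(TT^*)^m\right)=[B,T].$$
This series converges in $S_1$, since telescoping gives
$\|(T^*T)^m-(TT^*)^m\|_1\leq m\|T\|^{2m-2}\|[T^*,T]\|_1$.
It remains to show $\Tr([B,T])=L$.

Fix $t$. The operators $X$ for which $\|Xv_{n,t}-\sigma(X)v_{n,t}\|\to0$ for some scalar $\sigma(X)$
form a norm closed algebra, on which $\sigma$ is a contractive homomorphism.
By Lemma \ref{eigen}, this algebra contains $T$ and $T^*$, with $\sigma(T)=f(t)$ and $\sigma(T^*)=\overline{f(t)}$.
Hence it contains $B$, and $\sigma(B)=b(t)$.
In view of (\ref{norm}), the numbers $\inpr{Bv_{n,t}}{v_{n,t}}$ tend to $b(t)$ and are bounded by $2\|B\|$.
Lemma \ref{resolvent} and dominated convergence now give
$$L_n:=\Tr(B[T,R_n])=\frac{1}{2\pi i}\int_\T\inpr{Bv_{n,t}}{v_{n,t}}f'(t)dt\longrightarrow L.$$

Although $R_n$ is not in $S_1$, the diagonal operator $K_n=2R_n-R_{2n}$ is, as its entries are
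$$\frac{2n^2}{(n+j)(2n+j)},\quad j\geq0.$$
These entries lie in $(0,1]$ and tend to $1$ as $n\to\infty$, and the diagonal of $[B,T]\in S_1$ is absolutely summable.
Therefore, using $K_n\in S_1$ to permute the factors cyclically, we get
$$\Tr([B,T])=\lim_{n\to\infty}\Tr(K_n[B,T])=\lim_{n\to\infty}\Tr(B[T,K_n])=\lim_{n\to\infty}(2L_n-L_{2n})=L.\qedhere$$
\end{proof}

\section{The Witten index formula}
We first treat the contribution to (\ref{trace}) of a single zero.

\begin{lemma}\label{local}
Let $\beta,\delta>0$, and let $g,h\in C^1[-\delta,\delta]$ with $h>0$. Then
$$\lim_{s\to+\infty}\int_{-\delta}^\delta(1-e^{-s|x|^\beta h(x)})\frac{g(x)}{x}dx
=\int_0^\delta\frac{g(x)-g(-x)}{x}dx=\pv\int_{-\delta}^\delta\frac{g(x)}{x}dx.$$
\end{lemma}

\begin{proof}
For $\lambda\geq0$, let $G_\lambda=(1-e^{-\lambda h})g$. Since $0\leq ue^{-u}\leq1$ for $u\geq0$, we have
$$|G_\lambda'|=\left|\lambda he^{-\lambda h}\frac{gh'}{h}+(1-e^{-\lambda h})g'\right|
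\leq M:=\|gh'/h\|_\infty+\|g'\|_\infty$$
for every $\lambda$. The first integral in the statement converges absolutely and equals
$$\int_0^\delta\frac{G_{sx^\beta}(x)-G_{sx^\beta}(-x)}{x}dx.$$
This integrand is bounded by $2M$ and tends pointwise to $(g(x)-g(-x))/x$, so dominated convergence gives the first equality.
The second is the definition of the principal value.
\end{proof}

We can now prove Izumi's theorem.
The principal value is the limit, as $\varepsilon\to+0$, of the integral over the points at distance at least $\varepsilon$
from the zeros of $f$.

\begin{theorem}\label{Witten}
Let $f\in W_2^{1/2}(\T)\cap W_1^1(\T)$, or more generally, let $f\in W_1^1(\T)$ be such that $T_f$ is almost normal.
Suppose that the zero set of $f$ is a finite set $\{t_1,\ldots,t_m\}$.
Suppose also that there are $\delta>0$, $\beta_j>0$, and $g_j,h_j\in C^1[-\delta,\delta]$ with $h_j>0$, such that for
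$1\leq j\leq m$ and $0<|x|\leq\delta$:
\begin{itemize}
\item[$(1)$] $f$ is differentiable at $t_j+x$;
\item[$(2)$] $f'(t_j+x)/f(t_j+x)=g_j(x)/x$;
\item[$(3)$] $|f(t_j+x)|^2=|x|^{\beta_j}h_j(x)$.
\end{itemize}
Then both $\ind_WT_f$ and the principal value below exist, and
$$\ind_W T_f=\frac{-1}{2\pi i}\:\pv\int_\T\frac{f'(t)}{f(t)}dt.$$
\end{theorem}

\begin{proof}
Decreasing $\delta$, we may assume that the intervals $I_j=(t_j-\delta,t_j+\delta)$ are disjoint arcs of $\T$.
We split the integral in (\ref{trace}) accordingly and let $s\to+\infty$.
On $J=\T\setminus\bigcup_jI_j$, the function $|f|$ is bounded away from $0$, so $f'/f$ is integrable there,
and the integral over $J$ tends to $\int_Jf'/f\,dt$ by dominated convergence.
By Lemma \ref{local}, the integral over $I_j$ tends to $\pv\int_{I_j}f'/f\,dt$.
These limits add up to $\pv\int_\T f'/f\,dt$.
\end{proof}

\begin{example}
Izumi asks in \cite[Problem 3.5]{I2026} whether a $C^\infty$ symbol can have a Witten index that is not a half-integer.
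The trace formula, in his version or ours, shows that every $\alpha\in\R$ occurs. Let $f(0)=0$ and
$$f(t)=\rho(t)e^{-i\alpha t},\qquad\rho(t)=\exp\left(-\frac{1}{t(2\pi-t)}\right),\qquad0<t<2\pi.$$
All derivatives of $\rho$ tend to $0$ at both endpoints, so $f\in C^\infty(\T)$.
We have $f'/f=\rho'/\rho-i\alpha$, and the term $\rho'/\rho$ contributes nothing to (\ref{trace}) because $\rho(2\pi-t)=\rho(t)$.
Hence
$$\ind_WT_f=\lim_{s\to+\infty}\frac{\alpha}{2\pi}\int_0^{2\pi}(1-e^{-s\rho(t)^2})dt=\alpha.$$
\end{example}

\end{document}
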